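\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\divhull}[1]{\langle {#1}\rangle_{\mathbb{Q}}}

\begin{document}

\title{The complexity of exponential integer parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Aquino, Knight, Kuhlmann, and Lange showed that Ressayre's construction of an exponential integer part, run on arithmetical inputs, need not be completed in $L_{\ck}$. We strengthen their theorem. For a low field, a $\Delta^0_2$ well ordering, and any residue field section, the integer part that the construction produces can itself fail to be hyperarithmetical. We then show that this complexity belongs to the construction and not to the problem: every countable real closed exponential field $R$ has an exponential integer part that is $\Delta^0_2(R)$, and this bound is sharp. We obtain the same bound for integer parts of arbitrary countable real closed fields, answering a question of D'Aquino, Knight, and Lange.
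\end{abstract}

\section{Introduction}

\begin{defn}[Integer part]
A subring $Z$ of an ordered field $R$ is an \emph{integer part} if $1$ is its least positive element and each $r\in R$ lies in $[z,z+1)$ for some $z\in Z$. We call $z$ the \emph{floor} of $r$.
\end{defn}

The basic existence theorem is due to Mourgues and Ressayre \cite{MR}.

\begin{thma}[Mourgues--Ressayre]
Integer parts exist in all real closed fields.
\end{thma}

\begin{defn}[Exponential integer part]
A \emph{real closed exponential field} is a real closed field $R$ with an order isomorphism $x\mapsto 2^x$ from $(R,+)$ onto $(R^{>0},\cdot)$ such that $2^1=2$, and such that the growth axiom holds: $2^x>x^n$ for $n\geq1$ and $x>4n^2$.\footnote{The threshold in \cite{DKKL} is $n^2$, which is too small for the reals when $n=3$. We take the threshold from \cite{J}. Nothing below depends on this choice.} We write $\log$ for the inverse of $2^x$. An integer part is \emph{exponential} if its positive elements are closed under $2^x$.
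\end{defn}

\begin{thmb}[Ressayre \cite{R}]
Exponential integer parts exist in all real closed exponential fields.
\end{thmb}

Both theorems are proved by embedding $R$ in a field of generalized series. D'Aquino, Knight, Kuhlmann, and Lange \cite{DKKL} worked out Ressayre's construction in full. Its inputs are $R$, a residue field section $k$, and a well ordering $\prec$ of $R$. Their main result is the following.

\begin{thmc}[D'Aquino--Knight--Kuhlmann--Lange]
For some low $R$, some $\Delta^0_3$ section $k$, and some $\Delta^0_3$ ordering $\prec$ of type $\omega+\omega$, Ressayre's construction does not reach its first non-trivial maximal dyadic triple $(R_1,G_1,\delta_1)$ within $L_{\ck}$.
\end{thmc}

Theorem C concerns the run of the construction. It leaves open whether the resulting integer part is complicated, and whether some other exponential integer part is simple. The general upper bound in \cite{DKKL} gives, for hyperarithmetical $R$, an exponential integer part lying in a fattening of $L_{\ck}$. Such a set need not be hyperarithmetical, and we know of no later improvement. Recent work on exponential integer parts, such as \cite{J,Kov}, concerns their first order theories.

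We settle both questions. Countable structures have universe $\omega$ and, as oracles, are identified with their atomic diagrams.

\begin{thm}\label{T:Ress}
There are a real closed exponential field $R$ with low complete diagram and a $\Delta^0_2$ ordering $\prec$ of $R$, of type $\omega+\omega$, such that the following hold for Ressayre's construction on $R$, $\prec$, and \emph{any} residue field section.
\begin{enumerate}
\item The chain leading to $(R_1,G_1,\delta_1)$ has length at least $\ck$, and $R_1\oplus\emptyset'$ computes every $\Pi^1_1$ set.
\item If $Z$ is the resulting exponential integer part, then $Z\oplus\emptyset'$ computes every hyperarithmetical set. In particular, $Z$ is not hyperarithmetical.
\end{enumerate}
\end{thm}

This implies Theorem C, since a low field has a $\Delta^0_3$ residue field section \cite{KL}. The order type is the same as in Theorem C, and we do not know whether it can be lowered to $\omega$. Our main result shows that a different construction does much better.

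\begin{thm}\label{T:main}
Every countable real closed exponential field $R$ has an exponential integer part that is $\Delta^0_2(R)$, uniformly in $R$.
\end{thm}

The proof uses neither generalized series nor the growth axiom. It rests on the fact that the residue field of an exponential field has infinite transcendence degree.

D'Aquino, Knight, and Lange \cite{DKL} asked whether every computable real closed field has a $\Delta^0_2$ integer part, and showed that $n$-c.e.\ sets do not suffice. The upper bounds of Knight and Lange \cite{KL,KL2} come from the lengths of the series, and lie at a transfinite level of the hyperarithmetical hierarchy. A separate argument answers this question.

\begin{thm}\label{T:rcf}
Every countable real closed field $R$ has an integer part that is $\Delta^0_2(R)$.
\end{thm}

Neither upper bound can be lowered.

\begin{thm}\label{T:sharp}
Let $T$ be the theory of the ordered field of reals, with or without $2^x$, and let $U\geq_T T$. There is a model $R\equiv_T U$ of $T$ such that $R\oplus Z$ computes $R'$ for every integer part $Z$ of $R$.
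\end{thm}

Without $2^x$ we may take $U$ computable. With $2^x$ we may do so if Schanuel's conjecture holds \cite{MW}.

In \S\ref{S:prelim}, we collect the algebra that we need. In \S\ref{S:EIP}, we prove an extension property for finitely generated pieces of an exponential integer part. In \S\ref{S:comp}, we prove Theorems \ref{T:main}, \ref{T:rcf}, and \ref{T:sharp}. In \S\ref{S:Ress}, we return to Ressayre's construction and prove Theorem \ref{T:Ress}.

\section{Algebraic preliminaries}\label{S:prelim}

Let $R$ be a real closed field. As in \cite{DKKL}, we write the natural valuation multiplicatively, so that $v(x)<v(y)$ means that $n|x|<|y|$ for all $n$. Let $\Oo$ be the ring of finite elements, and let $\overline{x}\in\mathbb{R}$ be the residue of $x\in\Oo$. For a subfield $K$, we write $v(K)$ for the value group, $\overline{K}$ for the residue field, and $RC(K)$ for the real closure in $R$. We use two standard facts \cite{EP}.

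\begin{itemize}
\item (Gauss) If $\epsilon\in\Oo$ and $\overline{\epsilon}$ is transcendental over $\overline{K}$, then $v(\sum b_i\epsilon^i)=\max v(b_i)$ for $b_i\in K$. Also $v(K(\epsilon))=v(K)$ and $\overline{K(\epsilon)}=\overline{K}(\overline{\epsilon})$.
\item (Abhyankar) If $K\subseteq K'$, then the rational rank of $v(K')/v(K)$ plus the transcendence degree $\td(\overline{K'}/\overline{K})$ is at most $\td(K'/K)$.
\end{itemize}

\subsection{The residue field of an exponential field}

Suppose $R$ is an exponential field. Then $v(2^x)=1$ iff $x\in\Oo$. For finite $x$, monotonicity shows that the residue of $2^x$ is the real number $2^{\overline{x}}$. So $\overline{R}$ is a real closed subfield of $\mathbb{R}$, closed under $2^x$ and $\log$.

\begin{thm}[Diaz \cite{D}]\label{T:Diaz}
Let $\alpha\neq1$ be a positive algebraic number, and let $\beta$ be algebraic of degree $d\geq2$. Then $\Q(\alpha^{\beta},\alpha^{\beta^2},\ldots,\alpha^{\beta^{d-1}})$ has transcendence degree at least $\lfloor (d+1)/2\rfloor$.
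\end{thm}

Taking $\alpha=2$ and $\beta=2^{1/d}$, we see that $\overline{R}$ has infinite transcendence degree.

\begin{lem}\label{L:pair}
If $F\subseteq\overline{R}$ is a subfield of finite transcendence degree, then for some $\rho\in\overline{R}$, the numbers $\rho$ and $2^\rho$ are algebraically independent over $F$.
\end{lem}

\begin{proof}
Write $F^a$ for the relative algebraic closure in $\overline{R}$. We may assume that $F=F^a$. The sets $F$ and $\{\rho:2^\rho\in F\}$ are proper additive subgroups of $\overline{R}$, so some $\rho$ lies outside both. Take $\sigma\notin F(\rho)^a$. If the lemma fails, then $2^\tau\in F(\tau)^a$ for $\tau=\rho,\ \sigma,\ \rho+\sigma$.

Let $\partial$ be the derivation of $F(\rho,\sigma)^a$ over $F$ with $\partial\rho=1$ and $\partial\sigma=-1$. It vanishes on $F(\rho+\sigma)^a$, and so on $2^\rho2^\sigma$. Hence
\[\lambda:=\partial(2^\rho)/2^\rho=-\partial(2^\sigma)/2^\sigma\in F(\rho)^a\cap F(\sigma)^a=F.\]
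Let $n$ be the degree of $2^\rho$ over $F(\rho)$, and let $f\in F(\rho)$ be its norm. Then $f'/f=n\lambda$. The logarithmic derivative of a rational function vanishes at infinity, so $\lambda=0$. But $\rho$ is algebraic over $F(2^\rho)$, since $2^\rho\in F(\rho)^a-F$. Therefore $\partial\rho=0$, a contradiction.
\end{proof}

\subsection{Development triples}

This subsection is needed only in \S\ref{SS:rcf} and \S\ref{S:Ress}. Fix a \emph{residue field section} $k$, that is, a subfield of $\Oo$ that maps onto $\overline{R}$. For an ordered group $H$, let $k((H))$ be the field of series $x=\sum a_hh$ with anti-well-ordered support. It is real closed if $H$ is divisible. For an upward closed $C\subseteq H$, the \emph{truncation} $x_C$ is $\sum_{h\in C}a_hh$. We write $\divhull{X}$ for the group of products of rational powers of elements of $X$.

\begin{defn}[Development triple \cite{DKKL}]
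A \emph{development triple} $(A,H,\phi)$ consists of a real closed field $A$ with $k\subseteq A\subseteq R$, a subgroup $H\subseteq A^{>0}$ that $v$ maps bijectively onto $v(A)$, and an embedding $\phi:A\to k((H))$ that fixes $k$ and $H$ and has truncation closed image. We put $A^\uparrow=\{a\in A:\Supp(\phi(a))\subseteq H^{>1}\}$. An element $r\in R-A$ is \emph{immediate over $A$} if $v(r-a)\in v(A)$ for all $a\in A$.
\end{defn}

\begin{thm}[Mourgues--Ressayre \cite{MR}; see {\cite[\S3]{DKKL}}]\label{T:MR}
Let $(A,H,\phi)$ be a development triple, and let $r\in R-A$. The triple extends to a development triple $(RC(A(r)),H',\phi')$ in which all proper truncations of $\phi'(r)$ lie in $\phi(A)$. If $r$ is immediate over $A$, then $H'=H$. Otherwise, $H'=\divhull{H\cup\{|r-a|\}}$ for some $a\in A$.
\end{thm}

\begin{obs}\label{O:dev}
Suppose $h_0>h_1>\cdots$ are in $H$, and $v(r-\sum_{i<n}h_i)=v(h_n)$ for all $n$. Suppose also that no $f\in A$ satisfies $v(r-f)<v(h_n)$ for all $n$. Then $r$ is immediate over $A$, and $\phi'(r)=\sum_i h_i$.
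\end{obs}

Indeed, for each $f\in A$ we have $v(r-f)=v(\sum_{i\leq n}h_i-f)$ for large $n$. Moreover, $\sum_i h_i$ is a truncation of $\phi'(r)$ that is not in $\phi(A)$.

\section{Exponential integer parts}\label{S:EIP}

\begin{defn}[Pure algebra]
An \emph{algebra} is a $\Q$-subspace $D$ of $R$ that is closed under multiplication. It is \emph{pure} if $D\cap\Oo=\{0\}$. It is \emph{exponential} if $2^d\in D$ for all positive $d\in D$. We write $E(X)$ for the least exponential algebra containing $X$.
\end{defn}

\begin{lem}\label{L:IP}
Let $D$ be a pure algebra with $D+\Oo=R$. Then $Z=D+\Z$ is an integer part. If $D$ is exponential, then so is $Z$. If $D$ is $\Sigma^0_2(R)$, then $Z$ is $\Delta^0_2(R)$.
\end{lem}

\begin{proof}
The set $Z$ is a ring whose finite elements are the integers. For $d\in D$ and $c\in\Oo$, the floor of $d+c$ is $d+\lfloor c\rfloor$. If $D$ is exponential and $d>0$, then $2^{d+n}=2^n2^d\in D$. Finally, to decide whether $r\in Z$, enumerate $Z$ until the floor of $r$ appears.
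\end{proof}

The next lemma adapts Wilkie's method \cite{W1} for extending discretely ordered rings, which is also used in \cite{DKL}.

\begin{lem}\label{L:Wilkie}
Let $D$ be a pure algebra, let $x\notin D+\Oo$, and let $L$ be a subfield containing $D$ and $x$. Let $p=x+\epsilon$, where $\epsilon\in\Oo$ and $\overline{\epsilon}$ is transcendental over $\overline{L}$. If $A$ is the algebra generated by $D\cup\{p\}$, then $A\cap(L+\Oo)\subseteq D+\Q p$. In particular, $A$ is pure.
\end{lem}

\begin{proof}
An element of $A-D$ has the form $f(p)=b_np^n+\cdots+b_0$, with $n\geq1$, $b_i\in\Q+D$, $b_n\neq0$, and $b_0\in D$. Suppose $f(p)-c$ is finite, where $c\in L$. Expand $f(x+\epsilon)-c$ in powers of $\epsilon$. By Gauss, every coefficient is finite. So $b_n$ is finite, and hence rational. If $n\geq2$, then the coefficient $nb_nx+b_{n-1}$ of $\epsilon^{n-1}$ is finite, contradicting $x\notin D+\Oo$. So $n=1$, and $f(p)\in D+\Q p$. The only finite element of $D+\Q p$ is $0$.
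\end{proof}

\subsection{Extending exponential algebras}

For the rest of this section, $R$ is an exponential field. Our goal is the following.

\begin{prop}[Main Technical Lemma]\label{P:main}
Suppose $X$ is finite, $E(X)$ is pure, and $x\notin E(X)+\Oo$. Then $E(X\cup\{x+\epsilon\})$ is pure for some $\epsilon\in\Oo$.
\end{prop}

The danger is that a new power $2^a$ may have the same value as an old element, so that the two cancel. To keep track of this, for a subfield $K$ we put
\[W(K)=\{a\in R: v(2^a)\text{ is in the divisible hull of }v(K)\}.\]
This is a $\Q$-subspace of $R$ containing $\Oo$. For $K\subseteq K'$, the dimension of $W(K')/W(K)$ is the rational rank of $v(K')/v(K)$.

\begin{defn}[Freeness]
Let $V\subseteq A$ be subspaces of $R$, and let $K$ be a subfield containing $2^V$. We say that $A$ is \emph{free over $(K,V)$} if
\[v\Big(\sum_i b_i2^{a_i}\Big)=\max_i v(b_i2^{a_i})\]
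whenever $b_i\in K$ and the $a_i\in A$ lie in distinct cosets of $V$.
\end{defn}

\begin{obs}\label{O:free}
If $A\cap W(K)\subseteq V$, then $A$ is free over $(K,V)$. If $A$ is free over $(K,V)$, then $W(K(2^A))=W(K)+A$.
\end{obs}

For the first statement, the nonzero terms of the sum have distinct values. For the second, every element of the ring $K[2^A]$ is such a sum.

For an algebra $A$, let $A^+$ be the algebra generated by $A\cup\{2^a:0<a\in A\}$.

\begin{lem}\label{L:step}
Let $A\subseteq K$ be a pure algebra that is free over $(K,V)$, and suppose $2^a\in A$ for all positive $a\in V$. Then $A^+\cap(K+\Oo)=A$. In particular, $A^+$ is pure.
\end{lem}

\begin{proof}
Write $u\in A^+$ as $u_0+\sum_i b_i2^{a_i}$, with $u_0\in A$, $b_i\in\Q+A$, and $0<a_i\in A$. A term with $a_i\in V$ can be absorbed into $u_0$. If $a_i<a_j$ are congruent modulo $V$, then $2^{a_j-a_i}\in A$, so the $j$th term can be absorbed into the $i$th. We may therefore assume that the $a_i$ lie in distinct nonzero cosets of $V$, and that each $b_i\neq0$.

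Since $A$ is pure, $v(b_i)\geq1$ and $2^{a_i}$ is infinite. So every term $b_i2^{a_i}$ is infinite. If there is at least one such term, then freeness shows that $u-c=(u_0-c)2^0+\sum_i b_i2^{a_i}$ is infinite for all $c\in K$. Hence $u\in K+\Oo$ implies $u=u_0\in A$.
\end{proof}

Next we close off under logarithms, up to finite error, while keeping the residue field small. Iterated logarithms play a similar part in Ressayre's construction.

\begin{lem}\label{L:log}
Suppose $X$ is finite, $D=E(X)$ is pure, and $x\in R$. There is a subfield $L$ containing $D$, $x$, and $2^{D+\Q x}$, such that $W(L)\subseteq L+\Oo$ and $\overline{L}$ has finite transcendence degree.
\end{lem}

\begin{proof}
Let $K_0=\Q(2^D)$. The elements $2^d$, for $d\in D$, have distinct values. So $\overline{K_0}=\Q$ and $W(K_0)=D+\Oo$. Let $K_1$ be generated over $K_0$ by $X$, $x$, and $2^{\Q x}$. Since $D\cap K_1$ is an exponential algebra containing $X$, we have $D\subseteq K_1$. Also $\td(K_1/K_0)$ is finite. By Abhyankar, $\overline{K_1}$ has finite transcendence degree, and $W(K_1)/(D+\Oo)$ has finite dimension.

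For a subfield $K$, let $e(K)$ be the dimension of $W(K)$ modulo $W(K)\cap(K+\Oo)$. Then $e(K_1)$ is finite. Given $K_n$, adjoin $e(K_n)$ elements to obtain $K_{n+1}$ with $W(K_n)\subseteq K_{n+1}+\Oo$. Then $e(K_{n+1})\leq\dim W(K_{n+1})/W(K_n)$, so Abhyankar's inequality gives
\[e(K_{n+1})+\td(\overline{K_{n+1}}/\overline{K_n})\leq e(K_n).\]
Let $L=\bigcup_nK_n$. Summing these inequalities gives $\td(\overline{L}/\overline{K_1})\leq e(K_1)$. Finally, $W(L)=\bigcup_nW(K_n)\subseteq L+\Oo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Let $D=E(X)$, and take $L$ from Lemma \ref{L:log}. By Lemma \ref{L:pair}, there is $\epsilon\in\Oo$ such that $\overline{\epsilon}$ and $2^{\overline{\epsilon}}$ are algebraically independent over $\overline{L}$. Let $p=x+\epsilon$.

Put $A_0=D$, let $A_1$ be the algebra generated by $D\cup\{p\}$, and put $A_{n+1}=A_n^+$ for $n\geq1$. Then $E(X\cup\{p\})=\bigcup_nA_n$. Put $L_0=L$, $L_1=L(\epsilon)$, and $L_{n+1}=L_n(2^{A_n})$ for $n\geq1$. For $n\geq1$, the field $L_n$ contains $A_n$ and $2^{A_{n-1}}$, and $2^a\in A_n$ for positive $a\in A_{n-1}$. We prove the following by induction on $n\geq1$:
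\[(*_n)\qquad A_n\text{ is pure},\quad A_n\text{ is free over }(L_n,A_{n-1}),\quad W(L_n)\subseteq L_{n-1}+\Oo.\]

First let $n=1$. By Lemma \ref{L:Wilkie}, $A_1$ is pure. By Gauss, $W(L_1)=W(L)\subseteq L+\Oo$. For freeness, it is enough to consider a sum $\sum_i b_i2^{a_i}$ whose terms are nonzero and all have the same value. Then $a_i-a_1\in A_1\cap W(L_1)$. By Lemma \ref{L:Wilkie}, $a_i-a_1=d_i+q_ip$, with $d_i\in D$ and $q_i\in\Q$. The $q_i$ are distinct, since the $a_i$ lie in distinct cosets of $D$. Dividing the sum by $b_12^{a_1}$ gives
\[\sum_i b_i'2^{q_i\epsilon},\qquad\text{where } b_i'=(b_i/b_1)2^{d_i+q_ix}\in L_1\text{ and }v(b_i')=1.\]
The residue of this is $\sum_i\overline{b_i'}\,(2^{\overline{\epsilon}})^{q_i}$. It is nonzero, because $2^{\overline{\epsilon}}$ is transcendental over $\overline{L_1}=\overline{L}(\overline{\epsilon})$. This proves $(*_1)$.

Now assume $(*_n)$. By Lemma \ref{L:step}, $A_{n+1}$ is pure and $A_{n+1}\cap(L_n+\Oo)=A_n$. By Observation \ref{O:free},
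\[W(L_{n+1})=W(L_n)+A_n\subseteq L_n+\Oo.\]
Hence $A_{n+1}\cap W(L_{n+1})\subseteq A_n$, and so $A_{n+1}$ is free over $(L_{n+1},A_n)$. This proves $(*_{n+1})$. Since every $A_n$ is pure, so is their union.
\end{proof}

\section{Complexity of integer parts}\label{S:comp}

\subsection{Exponential fields}

\begin{proof}[Proof of Theorem \ref{T:main}]
For finite $X$, the set $E(X)$ is c.e.\ in $R$, uniformly in $X$. So is $\Oo$. Therefore ``$x\in E(X)+\Oo$'' is $\Sigma^0_1(R)$, and ``$E(X)$ is pure'' is $\Pi^0_1(R)$.

List $R$ as $r_0,r_1,\ldots$. Using $R'$, we build finite sets $X_0=\emptyset\subseteq X_1\subseteq\cdots$ with each $E(X_s)$ pure. If $r_s\in E(X_s)+\Oo$, let $X_{s+1}=X_s$. Otherwise, search for $p$ such that $p-r_s$ is finite and $E(X_s\cup\{p\})$ is pure, and let $X_{s+1}=X_s\cup\{p\}$. The search halts by Proposition \ref{P:main}. The union $D$ of the $E(X_s)$ is a pure exponential algebra, it is c.e.\ in $R'$, and $D+\Oo=R$. Now apply Lemma \ref{L:IP}. Every step is uniform in $R$.
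\end{proof}

\subsection{Real closed fields}\label{SS:rcf}

We now prove Theorem \ref{T:rcf}. If $\overline{R}$ has infinite transcendence degree, we repeat the last proof with algebras in place of exponential algebras. Lemma \ref{L:Wilkie}, applied to the finitely generated field $L=\Q(X_s,r_s)$, shows that each search halts.

So suppose that $\overline{R}$ has finite transcendence degree, and fix a residue field section $k$. It is the real closure of a finitely generated field. Hence the fields $R_n=RC(k(r_0,\ldots,r_{n-1}))$ are uniformly c.e.\ in $R$. Applying Theorem \ref{T:MR} to each $r_n\notin R_n$ in turn gives a chain of triples $(R_n,G_n,\phi_n)$, starting from $(k,\{1\},id)$, with union $(R,G,\phi)$. We identify $x$ with $\phi(x)$, and $v(x)$ with its leading monomial. The set $R^\uparrow$ is a pure algebra with $R^\uparrow+\Oo=R$, so it is enough to show that $R^\uparrow$ is $\Sigma^0_2(R)$. We do this without computing the series.

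\begin{defn}[Derived bound]
A set $S\subseteq R$ is a \emph{bound} for $x$ if for each $g\in\Supp(x)$ there is $s\in S$ with $v(s)\leq g$. (Here $v(0)$ is below all of $G$.) Let $S^*$ be the set of finite products from $S$, including $1$. A bound is \emph{derived} if it is obtained by finitely many uses of the following rules.
\begin{enumerate}
\item[(a)] Take $\emptyset$ for $0$, take $\{1\}$ for $c\in k$, and take $\{r_n-a:a\in R_n\}$ for $r_n$.
\item[(b)] Given $S$ for $x$ and $S'$ for $x'$, take $S\cup S'$ for $x+x'$, and $SS'$ for $xx'$.
\item[(c)] Given $S$ for $x>0$, and $q\in\Q$, take $x^q(x^{-1}S)^*$ for $x^q$.
\item[(d)] Given $S_i$ for $x_i\neq0$ $(1\leq i\leq m)$, and $z\in RC(k(x_1,\ldots,x_m))$, take $\big(\bigcup_i(S_i\cup\{x_i^{-1}\})\big)^*$ for $z$.
\end{enumerate}
\end{defn}

These rules do yield bounds. For (a), the proper truncations of $r_n$ lie in $R_n$. Rule (b) is clear, and (c) follows from the binomial series. For (d), let $\Delta$ be the convex subgroup of $G$ generated by the supports of the $x_i$. Then $z$ lies in the real closed field $k((\Delta))$, and each element of $\Delta$ is at least the value of some member of the given set.

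The derivations can be enumerated from $R$, and each gives an index for its bound as a set c.e.\ in $R$.

\begin{defn}[Good element]
We call $x\in R$ \emph{good} if for every upward closed $C\subseteq G$, the truncation $x_C$ has a derived bound $S$ with $v(S)\subseteq C$.
\end{defn}

We will show that every element is good. The inductions follow the usual proofs of truncation closure \cite{MR,vdD}.

\begin{lem}\label{L:ring}
The good elements form a truncation closed ring containing $k$. If $g\in G$ is good, then so is $g^q$ for $q\in\Q$.
\end{lem}

\begin{proof}
Closure under truncations, sums, and multiplication by elements of $k$ is clear. The last statement follows from (c).

Let $x,y$ be good, and fix $C$. As $g$ decreases through $\Supp(x)$, the length of the truncation $y_{g^{-1}C}$ never increases. So only finitely many of these truncations occur. This splits $\Supp(x)$ into finitely many intervals, and gives $(xy)_C=\sum_{i\leq m}x_iy_i$. Here $x_i$ is a difference of truncations of $x$, $y_i$ is a truncation of $y$, and $\Supp(x_i)\Supp(y_i)\subseteq C$. Each $x_i$ and $y_i$ is good, so it has a derived bound whose values lie in the upward closure of its support. Now apply (b).
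\end{proof}

\begin{lem}\label{L:hensel}
If $x_1,\ldots,x_m$ are good infinitesimals, then $1+(1+x_1)Y+x_2Y^2+\cdots+x_mY^m$ has a good finite root.
\end{lem}

\begin{proof}
Let $P=1+(1+T_1)Y+T_2Y^2+\cdots+T_mY^m$, and let $f_0\in\Q[[T_1,\ldots,T_m]]$ be its root. The ring $\mathcal{F}=\Q[T,f_0,1/P_Y(T,f_0)]$ of power series is closed under partial derivatives. For $f\in\mathcal{F}$ and infinitesimals $x=(x_1,\ldots,x_m)$ in $R$, the series $f(x)$ is algebraic over $k(x)$, so it lies in $R$. We show that $f(x)$ is good for all $f\in\mathcal{F}$ when the $x_i$ are good. We use induction on the tuple of lengths of the $x_i$, ordered lexicographically.

Fix $C$, and let $\Delta$ be the convex subgroup generated by the supports of the $x_i$. If $\Delta\subseteq C$, then $f(x)_C=f(x)$. We apply (d) to the nonzero $x_i$, using bounds whose values lie in the upward closures of their supports. The resulting bound has its values in $C$.

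Otherwise, $g^N\notin C$ for some $N$, some $i$, and some $g\in\Supp(x_i)$. Write $x_i=x_i'+\eta$, where $x_i'$ consists of the terms above $g$. Let $x'$ be the tuple with $x_i'$ in place of $x_i$. By Taylor's formula, $f(x)$ has the same truncation to $C$ as $\sum_{n<N}(\partial_i^nf)(x')\eta^n/n!$. This sum is good, by induction and Lemma \ref{L:ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rcf}, concluded]
We show by induction that all elements of $R_n$ are good. This holds for $R_0=k$. Suppose it holds for $R_n$, and $r_n\notin R_n$. The proper truncations of $r_n$ lie in $R_n$, so they are good. Since $r_n$ is not a truncation of any $a\in R_n$, the value $v(r_n-a)$ is always at least some element of $\Supp(r_n)$. So (a) shows that $r_n$ is good.

Let $F$ be the ring of good elements of $R_{n+1}$. By Theorem \ref{T:MR} and Lemma \ref{L:ring}, it contains $G_{n+1}$. A nonzero element of $F$ has the form $cg(1+x_1)$, with $c\in k$, $g\in G_{n+1}$, and $x_1\in F$ infinitesimal. So $F$ is a field, by Lemma \ref{L:hensel} with $m=1$. The same lemma gives a standard criterion for $F$ to be henselian. Its residue field is real closed and its value group is divisible, so $F$ is real closed \cite[Theorem 4.3.7]{EP}. Hence $F=R_{n+1}$.

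Taking $C=G^{>1}$, we see that $x\in R^\uparrow$ iff $x$ has a derived bound consisting of infinite elements. This condition is $\Sigma^0_2(R)$, and Lemma \ref{L:IP} applies.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
The theory $T$ is o-minimal \cite{W2} and has definable Skolem functions. We build a $U$-computable complete type in variables $x_0,x_1,\ldots$, and let $R$ be the Skolem hull of a realization. List the Skolem terms as $\tau_i$ and the formulas as $\varphi_i$, so that $\tau_i$ and $\varphi_i$ involve only variables $x_s$ with $s<i$. Let $f$ be a one-to-one $U$-computable enumeration of $U'$. We use Dekker's method of true stages.

At any moment, finitely many variables have been introduced. Some have been assigned rational values, and the others, $x_{s_1},\ldots,x_{s_m}$ with $s_1<\cdots<s_m$, are \emph{open}. Call $\varphi$ \emph{currently true} if, after substituting the assigned values,
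\[\mathbb{R}\models\forall^\infty x_{s_m}\cdots\forall^\infty x_{s_1}\,\varphi,\]
where $\forall^\infty$ means ``for all sufficiently large''. By o-minimality, the currently true formulas form a complete type, and $U$ decides it. We maintain a finite set $\Phi$ of currently true formulas.

At stage $u$, as long as the last open variable $x_s$ has $f(u)<f(s)$, we assign it a rational value $q$. We choose $q$ so that $\Phi$ remains currently true, and so that $\tau_i\neq\lfloor q\rfloor$ becomes currently true for all $i\leq u$. We add these formulas and $x_s=q$ to $\Phi$. When this is finished, we introduce $x_u$ as an open variable, which does not affect $\Phi$. We then add to $\Phi$ whichever of $\varphi_u,\neg\varphi_u$ is currently true.

A suitable $q$ exists. All large $q$ preserve $\Phi$. Write $g_i(a)=b$ if assigning $a$ to $x_s$ makes $\tau_i=b$ currently true. Then $g_i$ is a definable partial function, so it is eventually undefined, constant, or injective. For a large integer $N$, all but finitely many $q\in(N,N+1)$ therefore avoid $g_i(q)=N$ for every $i\leq u$.

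The resulting model $R$ is computable in $U$. We relabel it so that $2n$ is less than $2n+1$ in $R$ iff $n\in U$. Then $R\equiv_TU$. The variable $x_s$ stays open forever iff $f(u)>f(s)$ for all $u>s$. The set of these $s$, together with $U$, computes $U'$. Given an integer part $Z$, we can use $R\oplus Z$ to find $i$ such that $\tau_i$ is the floor of $x_s$. By construction, $x_s$ cannot be assigned a value at any stage $u\geq i$. So $R\oplus Z$ decides whether $x_s$ stays open.
\end{proof}

\section{Complexity of Ressayre's construction}\label{S:Ress}

We recall the first part of the construction, from \cite[\S4 and \S6]{DKKL}. Suppose the $\prec$-first element $y$ is positive and infinite, and let $y_n=\log^n(y)$. The construction forms an increasing chain of development triples $(B_j,H_j,\phi_j)$, with
\[H_0=\divhull{\{y_n:n\in\omega\}},\qquad H_{j+1}=2^{B_j^\uparrow},\qquad H_j=\bigcup_{i<j}H_i\ \text{ for limit }j.\]
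To form $B_j$, it starts with the real closure of $k(H_j)$ and the earlier $B_i$. It then repeatedly adjoins, as in Theorem \ref{T:MR}, the $\prec$-first element that is immediate over the current field, until none is left. The length of the chain is the first limit ordinal $\zeta$ at which nothing is adjoined, and $(R_1,G_1,\delta_1)$ is the triple reached there. The same recursion is constant from $\zeta$ on, so we let $j$ range over all ordinals.

The rest of the construction extends this triple to all of $R$, and returns $Z=R^\uparrow+\Z$. Thus $B_j^\uparrow\subseteq Z$ for all $j$. Note that $H_j^{>1}\subseteq B_j^\uparrow$. Note also that if $j>0$ and $h\in H_j$, then $\log h\in B_i$ for some $i<j$.

\subsection{Special elements}

As in \cite{DKKL}, we use constants that describe infinite sums of iterated exponentials. We index them by all computable trees at once, and we add competing elements that record comparisons of rank in $Z$.

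Fix a computable sequence of trees $T_e\subseteq\omega^{<\omega}$ such that $\{e:T_e\text{ is well founded}\}$ is $\Pi^1_1$-complete. An \emph{ordinary node} is a pair $(e,\sigma)$ with $\sigma\in\omega^{<\omega}$. It is a \emph{leaf} if $\sigma\notin T_e$. Otherwise, its children are the nodes $(e,\sigma n)$ for $n\in\omega$. For ordinary nodes $b,b'$, we add a \emph{test node} $[b,b']$, whose only child is $b$. Let $\rk(a)$ be the foundation rank of the node $a$, or $\infty$ if $a$ is ill founded. Put $\lambda(a)=\omega\cdot\rk(a)$.

We make the following choices computably.
\begin{itemize}
\item An injection $(a,i)\mapsto n(a,i)$ into the positive even numbers, increasing in $i\in\omega$.
\item For each non-leaf $a$, a list $a[0],a[1],\ldots$ of its children, in which each child occurs infinitely often.
\item For each non-leaf $a$ and each $i$, a number $s(a,i)$ such that
\[l(a,i):=n(a[i],s(a,i))-n(a,i)\geq i+2.\]
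\end{itemize}
Put $\mu(a,i)=\lambda(a[i])+l(a,i)$. If $\lambda(a)$ is an ordinal, then $\mu(a,i)<\lambda(a)$ for all $i$. For any ordinal $j<\lambda(a)$, there are infinitely many $i$ with $\mu(a,i)>j$.

Let $\exp^t$ be the $t$th iterate of $2^x$. We introduce constants $y$ and $c_{a,i}$, and also $m_{a,i}$ for non-leaves $a$. Let $\Gamma$ consist of the axioms for real closed exponential fields, together with the following.
\begin{enumerate}
\item[(i)] $y>N$, for each $N\in\omega$.
\item[(ii)] For leaves $a$: $c_{a,i}=y_{n(a,i)}^2$.
\item[(iii)] For non-leaves $a$: $c_{a,i}=m_{a,i}+c_{a,i+1}$ and $m_{a,i}=\exp^{l(a,i)}(c_{a[i],s(a,i)})$.
\item[(iv)] $c_{a,i}$ and $m_{a,i}$ lie in $[\,y_n^2,\sqrt{y_{n-1}}\,]$, where $n=n(a,i)$.
\end{enumerate}

\begin{lem}
$\Gamma$ is consistent.
\end{lem}

\begin{proof}
Work in any real closed exponential field with a positive infinite element $y$. Say that a positive infinite $x$ has \emph{level $n$} if $\log^r(x)-y_{n+r}$ is finite for some $r$, and hence for all larger $r$. If $x$ has level $n\geq1$, then $2^x$ has level $n-1$. Also $x^2$ has level $n$, and so does $x+x'$ for $0<x'\leq x$. An element of level $n$ is smaller than any element of level less than $n$. Finally, $x\geq y_{n+1}^2$ implies $2^x\geq y_n^2$.

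Fix $N$. If $a$ is a leaf or $n(a,i)>N$, interpret the constants with index $(a,i)$ as $y_{n(a,i)}^2$. Define the remaining ones by (iii), using downward recursion on $n(a,i)$. Each constant with index $(a,i)$ then has level $n(a,i)$ and is at least $y_{n(a,i)}^2$, which gives (iv). So all axioms hold except possibly the instances of (iii) with $n(a,i)>N$. Now apply compactness.
\end{proof}

Since $\Gamma$ is computable, the Low Basis Theorem \cite{JS} gives a model $R$ whose complete diagram, in the language with the constants, is low. We record three consequences of (iii) and (iv).
\begin{enumerate}
\item[(v)] For non-leaves $a$, we have $v(c_{a,i})=v(m_{a,i})>v(c_{a,i+1})>1$.
\item[(vi)] No $c_{a,i}$ has the same value as any $y_r$.
\item[(vii)] The elements $\log m_{a,i}$ are infinite and have pairwise distinct values.
\end{enumerate}
For (vii), if $n(a',i')>n(a,i)=n$, then $m_{a',i'}\leq y_{n+1}\leq\log m_{a,i}$, because both indices are even.

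\subsection{The ordering}

Write $c_a$ for $c_{a,0}$. For a test node $a=[b,b']$, put
\[w_a=\exp^{n(b',0)}(c_{b'}),\qquad d_a=w_a+c_a+\tfrac12.\]
By (iv), $w_a\geq y^2$. So $v(d_a)=v(w_a)>v(c_a)$.

The ordering $\prec$ begins with $y$. Next come the $c_a$, for non-leaves $a$, in a computable order of type $\omega$. For each test node $a$, we insert $d_a$ just before $c_a$, omitting any repetitions. The remaining elements of $R$ follow in numerical order. The first block is enumerated, in order, by a low oracle. So $\prec$ is $\Delta^0_2$, and it has type $\omega+\omega$.

Fix any residue field section $k$, and run Ressayre's construction on $R$, $k$, and $\prec$.

\subsection{Lemmas about the constants}

\begin{lem}\label{L:timing}
The following hold for every ordinal $j$.
\begin{enumerate}
\item Let $b$ be ordinary, $s\geq0$, and $t\geq1$. If $\lambda(b)+t\leq j$, then $\exp^t(c_{b,s})\in H_j$. Otherwise, $v(\exp^t(c_{b,s}))\notin v(B_j)$.
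\item If $\lambda(a)>j$, then no $c_{a,s}$ lies in $B_j+\Oo$.
\item Let $\lambda(a)=j$. If $a$ is ordinary, then every $c_{a,s}$ lies in $B_j^\uparrow$. If $a$ is a test node, then $c_a+\frac12\in B_j^\uparrow$ when $w_a\in H_j$, and $c_a\in B_j^\uparrow$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$.

\emph{Statement 1.} Write $c=c_{b,s}$. If $\lambda(b)+t\leq j$, then $c\in B_{\lambda(b)}^\uparrow$ by Statement 3, and so $\exp^t(c)\in H_{\lambda(b)+t}$. Conversely, suppose $v(\exp^t(c))=v(h)$ with $h\in H_j$. Then $\exp^{t-1}(c)-\log h$ is finite.

If $j=0$, then $\log h$ is a rational linear combination of the $y_r$. So $\exp^{t-1}(c)$ has the value of some $y_r$. Taking logarithms $t-1$ times contradicts (vi).

If $j>0$, then $\exp^{t-1}(c)\in B_i+\Oo$ for some $i<j$. If $t=1$, Statement 2 at $i$ gives $\lambda(b)\leq i$. If $t>1$, the infinite element $\exp^{t-1}(c)$ has its value in $v(B_i)$, and Statement 1 at $i$ gives $\lambda(b)+t-1\leq i$. In either case, $\lambda(b)+t\leq j$.

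In particular, $m_{a,i}\in H_j$ if $\mu(a,i)\leq j$, and $v(m_{a,i})\notin v(B_j)$ otherwise.

\emph{Statement 2.} Take the least $i\geq s$ with $\mu(a,i)>j$. Then $c_{a,s}-c_{a,i}$ is a finite sum of elements of $H_j$. By (v), $c_{a,i}$ is infinite and its value is outside $v(B_j)$. So $c_{a,s}\notin B_j+\Oo$.

\emph{Statement 3.} If $j=0$, then $a$ is a leaf, and $c_{a,s}\in H_0^{>1}$. Otherwise, $j$ is a limit ordinal, and stage $j$ starts from the field $B=\bigcup_{i<j}B_i$. Call a node $a$ \emph{active} if $\lambda(a)=j$. For active $a$, all $m_{a,i}$ lie in $H_j$.

\medskip
\noindent\textbf{Claim.} Let $a_0,a_1,\ldots,a_r$ be distinct active nodes, and let $F=RC(B(c_{a_1},\ldots,c_{a_r}))$. No $f\in F$ satisfies $v(c_{a_0}-f)<v(m_{a_0,i})$ for all $i$.
\medskip

Suppose there is such an $f$. Then $f\in F'=RC(B_\gamma(c_{a_1},\ldots,c_{a_r}))$ for some $\gamma$ with $0<\gamma<j$. For $0\leq p\leq r$, let $i_p$ be least with $\mu(a_p,i_p)>\gamma$, and put $u_p=m_{a_p,i_p}$. The earlier monomials $m_{a_p,i}$ lie in $H_\gamma$. Subtracting them from $f,c_{a_1},\ldots,c_{a_r}$ gives elements of $F'$ with values $v(u_0),\ldots,v(u_r)$.

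Since $\td(F'/B_\gamma)\leq r$, Abhyankar's inequality gives $v(\prod_pu_p^{q_p})=v(h)$ for some $h\in H_\gamma$ and some rationals $q_p$, not all zero. Then $\sum_pq_p\log u_p\in B_\beta+\Oo$ for some $\beta<\gamma$. By (vii), some $\log u_p$ has its value in $v(B_\beta)$. Since $l(a_p,i_p)\geq2$, Statement 1 at $\beta$ applies to $\log u_p$. It gives $\mu(a_p,i_p)\leq\beta+1\leq\gamma$, a contradiction. This proves the Claim.

Now suppose the current field at stage $j$ has the form $F$ above, as it does initially. We determine which elements of the first block are immediate over $F$. The element $y$ is in $B$, and so is $c_a$ if $\lambda(a)<j$. If $\lambda(a)>j$, then $c_a$ is not immediate, by the proof of Statement 2. If $a$ is active and is not among $a_1,\ldots,a_r$, then $c_a$ is immediate, by the Claim and Observation \ref{O:dev}. Next consider $d_a$. If $w_a\notin H_j$, then $v(d_a)\notin v(B_j)$ by Statement 1, so $d_a$ is not immediate. If $w_a\in H_j$, then $d_a-c_a\in B$. In this case $d_a$ is immediate exactly when $c_a$ is, and the two generate the same extension.

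It follows that stage $j$ goes through the active nodes in order, before it adjoins anything from the second block. For a test node $a$ with $w_a\in H_j$, it adjoins $d_a$. By Observation \ref{O:dev}, it sends $d_a$ to $w_a+\sum_im_{a,i}$. So $c_a+\frac12=d_a-w_a\in B_j^\uparrow$. For every other active node $a$, it adjoins $c_a$ and sends it to $\sum_im_{a,i}$. So $c_a$ and all the $c_{a,s}$ lie in $B_j^\uparrow$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ress}]
By Lemma \ref{L:timing}, $c_a\in B_j$ iff $\lambda(a)\leq j$. Hence $c_a\in R_1$ iff $a$ is well founded. The map $a\mapsto c_a$ is computable in $\emptyset'$, so $R_1\oplus\emptyset'$ computes every $\Pi^1_1$ set. The ranks of the well founded nodes are unbounded in $\ck$, since a $\Pi^1_1$-complete set is not hyperarithmetical. Therefore $\zeta\geq\ck$. This proves Statement 1 of the theorem.

Now let $a=[b,b']$, where $b$ is well founded. Then $\lambda(a)=\lambda(b)+\omega$. By Lemma \ref{L:timing}, $w_a\in H_{\lambda(a)}$ iff $\lambda(b')+n(b',0)\leq\lambda(b)+\omega$, that is, iff $\rk(b')\leq\rk(b)$. In that case $c_a+\frac12\in Z$, so $c_a\notin Z$. Otherwise, $c_a\in Z$. Thus
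\[c_{[b,b']}\notin Z\iff\rk(b')\leq\rk(b).\]

Let $Y$ be hyperarithmetical. There is a computable sequence of ordinary nodes $b_n$ such that $n\in Y$ iff $b_n$ is well founded. By $\Sigma^1_1$-bounding, the ranks of the $b_n$ for $n\in Y$ are bounded below $\ck$. Choose a well founded ordinary node $b$ of larger rank. Then $n\in Y$ iff $c_{[b,b_n]}\notin Z$, so $Y\leq_TZ\oplus\emptyset'$. No hyperarithmetical set computes all hyperarithmetical sets, so $Z$ is not hyperarithmetical.
\end{proof}

\end{document}
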